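\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Multiple Bailey and Dougall sums]
{Van Diejen's multiple Bailey and Dougall sums\\ by counting zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of van Diejen's $BC_n$ generalization of Bailey's
${}_6\psi_6$ sum and Dougall's ${}_5H_5$ sum, for all parameters in the
original statement. The series does not depend on its base point. One choice
of base point shows that in the terminating case it is, up to an explicit
factor, a polynomial in one of the parameters. A second choice supplies all the
zeros of this polynomial. No other summation formula is used, not even the
one-variable case, and no difference equation in the parameters is needed.
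\end{abstract}

\maketitle

\section{Introduction}
The very-well-poised bilateral sums of Bailey \cite{bai} and Dougall
\cite{dou} can be put in the symmetric forms
\begin{subequations}\label{one}
\begin{align}
\sum_{x\in z+\mathbb{Z}}
\frac{\prod_{r=1}^4 (q^{1+g_r\pm x};q)_\infty}{(q^{1\pm 2x};q)_\infty}
&=\frac{(q;q)_\infty\prod_{r<s}(q^{1+g_r+g_s};q)_\infty}{(q^{1+G};q)_\infty},\\
\sum_{x\in z+\mathbb{Z}}
\frac{\Gamma(1\pm 2x)}{\prod_{r=1}^4\Gamma(1+g_r\pm x)}
&=\frac{\Gamma(1+G)}{\prod_{r<s}\Gamma(1+g_r+g_s)},
\end{align}
\end{subequations}
where $0<q<1$, $G=g_1+g_2+g_3+g_4$, $\operatorname{Re}(1+G)>0$ and $z$ is
generic. (The notation is explained at the end of this introduction.)
Van Diejen \cite[Theorem~1]{die} extended both formulas to sums over
$\mathbb{Z}^n$ attached to the root system $BC_n$. From this extension he
obtained a sum of Aomoto--Ito type, multiple Rogers and Dougall sums, and the
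normalization of the multivariable $q$-Racah polynomials. Our purpose is to
prove his theorem directly, from the symmetries and the zeros of the summand.

Section~\ref{sec2} states the theorem. Section~\ref{sec3} proves it for
$0<q<1$, and Section~\ref{sec4} passes to the limit $q=1$. The convergence
estimates are collected in an appendix. Apart from basic complex analysis we
use only standard properties of the gamma and $q$-gamma functions.

Each of the earlier proofs known to us rests on a further identity in $n$
variables. The proof in \cite{die} follows the method of \cite{gus:selberg} and
evaluates a $(2n-1)$-fold series in two ways. Its input is Gustafson's $C_n$
sum with $2n+2$ parameters \cite{gus:mac}, itself a substantial theorem.
Ito's proof for $0<q<1$ \cite{ito:rokko,ito:adv} constructs a family of
symmetric polynomials, derives a chain of two-term relations among their
Jackson integrals, and solves the resulting $q$-difference equations by
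asymptotic analysis. This method has since been applied to the elliptic version
of the terminating sum \cite{ito-nou} and, recently, to related integrals
\cite{ito-for}. Rosengren \cite{ros} proved the elliptic terminating sum by an
induction based on a $2^n$-term identity of Warnaar. An identity of the same
kind underlies the difference operator proof of the elliptic Selberg integral
given by Rains \cite{rai}. The proof below needs no such identity. It only
observes that certain terms vanish and that certain factors cancel.

Several of its ingredients are familiar. The dependence of such series on the
base point is determined by elliptic function arguments in the work of Aomoto
and Ito \cite{aom,ito:sym}; see also Macdonald \cite{mac}. The truncating base
point is that of \cite[Section~3]{die}. Proving a terminating sum by comparing
polynomials goes back to Dougall \cite{dou}. Gessel and Xin \cite{ges-xin} and
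Xin and Zhou \cite{xin-zho} proved constant term identities of type $A$ by
locating the zeros of a polynomial, using partial fractions. The passage from
terminating to bilateral series is Ismail's argument \cite{ism,ask-ism}, and
our final reduction from $n$ to $n-1$ variables is the series analogue of
taking a residue, as in \cite{rai}. The step that we have not found in the
literature is the one that joins these ideas (Lemma~\ref{key}): after a change
of base point the series vanishes \emph{term by term}, and it does so at
exactly as many points as the degree of the polynomial requires.

\begin{remark}
As in \cite{gas-rah}, we write $(a;q)_m=\prod_{i=0}^{m-1}(1-aq^i)$ for
$m\in\mathbb{N}\cup\{\infty\}$, where $\mathbb{N}=\{0,1,2,\ldots\}$, and
$(a_1,\ldots,a_p;q)_m=\prod_i(a_i;q)_m$. A sign $\pm$ in the argument of a
function stands for the product over all choices of signs. Thus
$\Gamma(1\pm x)=\Gamma(1+x)\Gamma(1-x)$, and $f(\pm x\pm y)$ has four factors.
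The indices $r,s$ run from $1$ to $4$.
\end{remark}

\section{The multiple bilateral sum}\label{sec2}

\subsection{Notation}
For $0<q<1$ put
\[
f(x)=(q^{1+x};q)_\infty,\qquad
\Omega_q=\mathbb{Z}+\frac{2\pi i}{\log q}\,\mathbb{Z},
\]
and for $q=1$ put $f(x)=1/\Gamma(1+x)$ and $\Omega_1=\mathbb{Z}$. Given complex
parameters $g,g_1,\ldots,g_4$ and $G=g_1+g_2+g_3+g_4$, define
\begin{align}
\mathcal{T}_q(\mathbf{x})&=
\prod_{1\le j<k\le n}\frac{f(g\pm x_j\pm x_k)}{f(\pm x_j\pm x_k)}
\prod_{1\le j\le n}\frac{\prod_r f(g_r\pm x_j)}{f(\pm 2x_j)},\label{term}\\
\mathcal{N}_q&=\prod_{1\le j\le n}
\frac{f(0)\,f(jg)\prod_{r<s}f((n-j)g+g_r+g_s)}{f(g)\,f((2n-j-1)g+G)}.
\label{norm}
\end{align}
The zeros of $f$ are simple and form a set that is stable under multiplication
by positive integers. Hence $f(jg)/f(g)$ is an entire function of $g$.

\subsection{The summation theorem}
\begin{theorem}[van Diejen \cite{die}]\label{main}
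Let $0<q\le1$ and
\begin{equation}\label{cond}
\operatorname{Re}\,(1+2(n-j)g+G)>0\qquad(j=1,\ldots,n).
\end{equation}
Let $\mathbf{z}\in\mathbb{C}^n$ be such that none of the numbers $z_j+z_k$,
$z_j-z_k$ $(j<k)$ and $2z_j$ lies in $\Omega_q$. Then
\begin{equation}\label{sum}
\sum_{\lambda\in\mathbb{Z}^n}\mathcal{T}_q(\mathbf{z}+\lambda)=\mathcal{N}_q,
\end{equation}
and the series is absolutely convergent.
\end{theorem}

For $n=1$ this is \eqref{one}. Note that $\mathcal{N}_q$ is holomorphic in the
parameters on the domain \eqref{cond}.

\begin{remark}
In \cite{die} the function \eqref{term} is denoted by
$1/(\mathcal{C}_{+,q}(\mathbf{x})\,\mathcal{C}_{+,q}(-\mathbf{x}))$. The value
of the sum is given there both as \eqref{norm} and as
\[
\frac{\hat{\mathcal{C}}_{-,q}(\hat\rho)}{\hat{\mathcal{C}}_{+,q}(\hat\rho)}
=\prod_{j<k}\frac{f(\pm g+\hat\rho_j\pm\hat\rho_k)}{f(\hat\rho_j\pm\hat\rho_k)^2}
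\prod_j\frac{\prod_r f(\hat\rho_j\pm\hat g_r)}{f(2\hat\rho_j)^2}.
\]
Here $\hat\rho_j=(n-j)g+G/2$, and the eight numbers $G/2\pm\hat g_r$ are $0$,
$G$ and the six sums $g_r+g_s$. The two expressions agree. Indeed, for fixed
$j=n-m$ the product over $k$ telescopes, and the factors with this $j$ combine
to
\[
\frac{f(0)\,f((m+1)g)}{f(g)}\cdot
\frac{f(G+(m-1)g)}{f(G+(2m-1)g)\,f(G+2mg)}\cdot\prod_{r<s}f(mg+g_r+g_s).
\]
The product of the middle fractions over $0\le m<n$ is
$1/\prod_{i=n-1}^{2n-2}f(G+ig)$.
\end{remark}

\section{Proof of Theorem~\ref{main} for $0<q<1$}\label{sec3}
We use the multiplicative variables $t=q^g$,
$(a,b,c,d)=(q^{g_1},q^{g_2},q^{g_3},q^{g_4})$ and $u_j=q^{z_j}$, and we allow
the parameters to be zero. Condition \eqref{cond} then defines the domain
\[
U=\{(a,b,c,d,t)\in\mathbb{C}^5 : q\,|abcd|\max(1,|t|)^{2n-2}<1\}.
\]
Call $\mathbf{u}\in(\mathbb{C}^*)^n$ \emph{regular} if none of $u_ju_k$,
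$u_j/u_k$ $(j<k)$ and $u_j^2$ lies in $q^{\mathbb{Z}}$. Put
\[
v(y)=\frac{(qay^{\pm1},qby^{\pm1},qcy^{\pm1},qdy^{\pm1};q)_\infty}
{(qy^{\pm2};q)_\infty},\qquad
w(y)=\frac{(qty^{\pm1};q)_\infty}{(qy^{\pm1};q)_\infty}.
\]
The series in \eqref{sum} is $S_n=\sum_{\lambda\in\mathbb{Z}^n}
\Delta(q^{-\lambda}\mathbf{u})$, where
$q^{-\lambda}\mathbf{u}=(q^{-\lambda_1}u_1,\ldots,q^{-\lambda_n}u_n)$ and
\[
\Delta(\mathbf{y})=\prod_j v(y_j)\prod_{j<k}w(y_jy_k)\,w(y_j/y_k).
\]
We have to show that
\begin{equation}\label{goal}
S_n=P_n(a,b,c,d)\prod_{j=1}^n\frac{(q,qt^j;q)_\infty}{(qt;q)_\infty},
\end{equation}
where
\[
P_n(a,b,c,d)=\prod_{j=0}^{n-1}
\frac{(qabt^j,qact^j,qadt^j,qbct^j,qbdt^j,qcdt^j;q)_\infty}
{(qabcdt^{n-1+j};q)_\infty}.
\]

\subsection{Independence of the base point}
Let $\theta(y)=(y,q/y;q)_\infty$, which has simple zeros on $q^{\mathbb{Z}}$
and no others, and let
\[
\Theta(\mathbf{u})=\prod_j\theta(u_j^2)\prod_{j<k}\theta(u_ju_k)\,\theta(u_j/u_k).
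\]
By the appendix, the series for $\Theta(\mathbf{u})S_n$ has holomorphic terms
and converges absolutely and locally uniformly on $(\mathbb{C}^*)^n\times U$.

\begin{lemma}\label{const}
The sum $S_n$ has the same value at all regular points $\mathbf{u}$.
\end{lemma}

\begin{proof}
The sum is invariant under permutations of the $u_j$, under $u_j\mapsto1/u_j$
and under $u_j\mapsto qu_j$. Start from a regular point and vary $u_1$ only.
A pole can occur only at a point $\mathbf{u}^*$ where one of
\[
\ell=u_1-q^m/u_1\qquad\text{or}\qquad \ell=u_1-q^mu_k^{\epsilon}
\qquad(m\in\mathbb{Z},\ k>1,\ \epsilon\in\{1,-1\})
\]
vanishes. Since $(u_2,\ldots,u_n)$ is regular, exactly one factor of $\Theta$
vanishes at $\mathbf{u}^*$, so $\ell S_n$ is holomorphic near $\mathbf{u}^*$.
The corresponding reflection
\[
u_1\mapsto q^m/u_1\qquad\text{or}\qquad
(u_1,u_k)\mapsto\bigl(q^mu_k^{\epsilon},(q^{-m}u_1)^{\epsilon}\bigr)
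\]
fixes $\mathbf{u}^*$, preserves $S_n$ and changes the sign of $\ell$. Therefore
$\ell S_n$ vanishes at $\mathbf{u}^*$, and there is no pole. As a function of
$u_1$, the sum is thus holomorphic on the compact torus
$\mathbb{C}^*/q^{\mathbb{Z}}$, hence constant. The same holds for every $u_j$,
and the set of regular points is connected.
\end{proof}

We may now write $S_n=S_n(a,b,c,d)$. This function is holomorphic on $U$ and
symmetric in $a,b,c,d$. For fixed $a,b,c,d$ with $q|abcd|<1$, both sides of
\eqref{goal} are holomorphic in $t$ on a disc containing the unit circle. By
the identity theorem it is enough to prove \eqref{goal} when
\begin{equation}\label{tcond}
|t|=1\quad\text{and $t$ is not a root of unity}.
\end{equation}
We fix such a $t$. The convergence condition is then simply $q|abcd|<1$.

\subsection{Truncation}
If $a\ne0$ and $|a|^2\notin q^{\mathbb{Z}}$, then by \eqref{tcond} the point
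$(a,at,\ldots,at^{n-1})$ is regular. Hence
\begin{equation}\label{base}
S_n(a,b,c,d)=\sum_{\lambda\in\mathbb{Z}^n}\Delta(\mathbf{y}),\qquad
y_j=at^{j-1}q^{-\lambda_j}.
\end{equation}

\begin{lemma}\label{trunc}
Suppose that $abt^{k-1}=q^N$ with $1\le k\le n$ and $N\in\mathbb{Z}$. Then a
term of \eqref{base} vanishes unless
$0\le\lambda_1\le\cdots\le\lambda_k\le N$. In particular $S_n=0$ if $N<0$.
\end{lemma}

\begin{proof}
The numerator of $\Delta(\mathbf{y})$ contains the factors
\begin{gather*}
(qa/y_1;q)_\infty=(q^{1+\lambda_1};q)_\infty,\qquad
(qby_k;q)_\infty=(q^{1+N-\lambda_k};q)_\infty,\\
(qty_j/y_{j+1};q)_\infty=(q^{1+\lambda_{j+1}-\lambda_j};q)_\infty
\qquad(1\le j<k),
\end{gather*}
and $(q^{1+m};q)_\infty=0$ for negative integers $m$.
\end{proof}

\subsection{Counting zeros}
\begin{lemma}\label{key}
For $q|abcd|<1$ we have
\begin{equation}\label{cdep}
S_n(a,b,c,d)=S_n(a,b,0,d)\prod_{j=0}^{n-1}
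\frac{(qact^j,qbct^j,qcdt^j;q)_\infty}{(qabcdt^{n-1+j};q)_\infty}.
\end{equation}
\end{lemma}

\begin{proof}
By continuity we may assume that $ad\ne0$ and that none of $|a|^2$, $|d|^2$,
$|ad|$, $|a/d|$ lies in $q^{\mathbb{Z}}$. First let
$b=b_N=q^Nt^{1-n}/a$ with $N\in\mathbb{N}$, and regard $S_n$ as a function of
$c$ on the disc $|cd|<q^{-N-1}$.

\emph{The degree.} By Lemma~\ref{trunc} with $k=n$, only terms with all
$\lambda_j\in\{0,\ldots,N\}$ contribute to \eqref{base}. Such a term depends on
$c$ only through the factors
\begin{align*}
(qcy_j;q)_\infty&=(q^{1-\lambda_j}act^{j-1};q)_{\lambda_j}\,
(qact^{j-1};q)_\infty,\\
(qc/y_j;q)_\infty&=(q^{1+\lambda_j-N}bct^{n-j};q)_{N-\lambda_j}\,
(qbct^{n-j};q)_\infty .
\end{align*}
Consequently
\begin{equation}\label{poly}
S_n(a,b,c,d)=p(c)\prod_{j=0}^{n-1}(qact^j,qbct^j;q)_\infty,
\end{equation}
where $p$ is a polynomial of degree at most $nN$ and $p(0)=S_n(a,b,0,d)$.

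\emph{The zeros.} The $nN$ points
\[
c=q^{-i}t^{-j}/d\qquad(1\le i\le N,\ 0\le j\le n-1)
\]
lie in the disc and are distinct by \eqref{tcond}. At each of them
$dct^j=q^{-i}$. So $S_n=0$ there, by Lemma~\ref{trunc} with $(d,c)$ in the role
of $(a,b)$, that is, with the base point $(d,dt,\ldots,dt^{n-1})$. The infinite
products in \eqref{poly} do not vanish at these points, because
$|ac|=q^{-i}|a/d|$ and $|bc|=q^{N-i}/|ad|$ are not in $q^{\mathbb{Z}}$. Hence
\[
p(c)=p(0)\prod_{j=0}^{n-1}(qcdt^j;q)_N
=p(0)\prod_{j=0}^{n-1}\frac{(qcdt^j;q)_\infty}{(q^{N+1}cdt^j;q)_\infty}.
\]
Since $q^N=abt^{n-1}$, this is \eqref{cdep} for $b=b_N$.

Now fix $a,c,d$. Both sides of \eqref{cdep} are holomorphic in $b$ on the disc
$q|abcd|<1$. They agree at $b_N$ for all large $N$, and $b_N\to0$. So they
agree on the whole disc.
\end{proof}

By symmetry, Lemma~\ref{key} lets us set the four parameters equal to zero one
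after another. This gives
\begin{equation}\label{upto}
S_n(a,b,c,d)=K_n\,P_n(a,b,c,d),\qquad K_n=S_n(0,0,0,0).
\end{equation}

\subsection{The constant}
Take $b=1/a$ and $c=d=0$ in \eqref{base}. By Lemma~\ref{trunc} with $k=1$ and
$N=0$, only terms with $y_1=a$ contribute. For these parameters
\[
v(a)=(q;q)_\infty^2,\qquad
v(y)\,w(ay)\,w(a/y)=
\frac{(qtay^{\pm1},qta^{-1}y^{\pm1};q)_\infty}{(qy^{\pm2};q)_\infty}.
\]
The last expression is $v(y)$ for the parameters $(ta,t/a,0,0)$. Therefore
\[
S_n(a,1/a,0,0)=(q;q)_\infty^2\,S_{n-1}(ta,t/a,0,0),
\]
where $S_0=K_0=1$. By \eqref{upto} this says that
\[
K_n\prod_{j=0}^{n-1}(qt^j;q)_\infty
=(q;q)_\infty^2\,K_{n-1}\prod_{j=2}^{n}(qt^j;q)_\infty .
\]
Thus $K_n=K_{n-1}\,(q,qt^n;q)_\infty/(qt;q)_\infty$, and \eqref{goal}
follows. \qed

\section{Proof of Theorem~\ref{main} for $q=1$}\label{sec4}
By the appendix, the series \eqref{sum} with $q=1$ converges absolutely and
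locally uniformly on the set of all $(\mathbf{z},g,g_1,\ldots,g_4)$ allowed in
the theorem. This set is open and connected, and both sides of \eqref{sum} are
holomorphic on it. It is therefore enough to treat real $\mathbf{z}$ and
positive $g,g_1,\ldots,g_4$.

The $q$-gamma function
$\Gamma_q(x)=(1-q)^{1-x}(q;q)_\infty/(q^x;q)_\infty$ satisfies
$\Gamma_q(x+1)=[x]\,\Gamma_q(x)$ with $[x]=(1-q^x)/(1-q)$, and
$1/\Gamma_q(x)\to1/\Gamma(x)$ as $q\uparrow1$ \cite[Section~1.10]{gas-rah}.
Write $\Gamma_1=\Gamma$ and
\begin{equation}\label{VW}
W_q(x)=\frac{\Gamma_q(1\pm x)}{\Gamma_q(1+g\pm x)},\qquad
V_q(x)=\frac{\Gamma_q(1\pm2x)}{\prod_r\Gamma_q(1+g_r\pm x)}.
\end{equation}
Multiplying \eqref{sum} for $q<1$ by
$(q;q)_\infty^{-6n}(1-q)^{2nG+2n(n-1)g}$, we obtain
\begin{multline}\label{qgam}
\sum_{\mathbf{x}\in\mathbf{z}+\mathbb{Z}^n}\;
\prod_{j<k}W_q(x_j+x_k)\,W_q(x_j-x_k)\prod_jV_q(x_j)\\
=\prod_{j=1}^n\frac{\Gamma_q(1+g)\,\Gamma_q(1+(2n-j-1)g+G)}
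{\Gamma_q(1+jg)\prod_{r<s}\Gamma_q(1+(n-j)g+g_r+g_s)}.
\end{multline}
For $q=1$ this is the identity to be proved, so it remains to justify the
termwise limit.

Let $x>\max(g,g_1,\ldots,g_4)$, with $x\notin\mathbb{Z}$ in the case of $W_q$
and $2x\notin\mathbb{Z}$ in the case of $V_q$. Since $[x]$ is increasing and
$[2x]/[x]=1+q^x$ is decreasing,
\begin{align*}
0<\frac{W_q(x+1)}{W_q(x)}&=q^g\,\frac{[x+1]\,[x-g]}{[x]\,[x+1+g]}\le1,\\
0<\frac{V_q(x+1)}{V_q(x)}&=q^{1+G}\,\frac{[2x+2]}{[2x]}
\prod_r\frac{[x-g_r]}{[x+1+g_r]}\le\frac{q\,[x]^2}{[x+1]^2}.
\end{align*}
For integers $m\ge1$ the inequality of the arithmetic and geometric means gives
$[x+m]\ge[m]\ge mq^{(m-1)/2}$. Hence
\[
|W_q(x+m)|\le|W_q(x)|,\qquad |V_q(x+m)|\le m^{-2}\,[x]^2\,|V_q(x)|.
\]
The functions $W_q$ and $V_q$ are even, and each of their values occurring in
\eqref{qgam} is continuous in $q\in[\frac12,1]$. It follows that the term of
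\eqref{qgam} with $\mathbf{x}=\mathbf{z}+\lambda$ is
$O\bigl(\prod_j(1+|\lambda_j|)^{-2}\bigr)$, uniformly for $\frac12\le q<1$.
Dominated convergence completes the proof. \qed

\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
\section*{Appendix: Convergence of the series}
First let $0<q<1$. The domain $U$ is covered by the polydiscs
\[
|a|<A_1,\quad|b|<A_2,\quad|c|<A_3,\quad|d|<A_4,\quad|t|<T
\]
with $T\ge1$ and $\kappa=qA_1A_2A_3A_4T^{2n-2}<1$. The following estimates are
uniform on such a polydisc and for $y$ in a compact subset of $\mathbb{C}^*$.
For $m\in\mathbb{N}$ and $|\alpha|<A$, the inequality
$|1-q^{-i}\alpha/y|\le q^{-i}(A/|y|)(1+q^i|y|/A)$, used for $0\le i<m$, gives
\begin{equation}\label{num}
(q^{1+m}\alpha y,\,q^{1-m}\alpha/y;q)_\infty
=O\bigl(A^m|y|^{-m}q^{-m(m-1)/2}\bigr).
\end{equation}
For the denominators we have the exact formula
\begin{equation}\label{den}
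\frac{\theta(y)}{(q^{1+m}y,\,q^{1-m}/y;q)_\infty}
=(1-q^my)(-y)^mq^{m(m-1)/2}.
\end{equation}
Combine \eqref{num} with \eqref{den}, replacing $(y,m)$ by $(y^2,2m)$ in
\eqref{den} in the case of $v$. This shows that $\theta(y)\,w(q^my)$ and
$\theta(y^2)\,v(q^my)$ are holomorphic and that
\[
\theta(y)\,w(q^my)=O(T^{|m|}),\qquad
\theta(y^2)\,v(q^my)=O\bigl((qA_1A_2A_3A_4)^{|m|}\bigr).
\]
The same holds for negative $m$, because $v$ and $w$ are invariant under
$y\mapsto1/y$ and $\theta(1/y)=-\theta(y)/y$. Hence
\[
\Theta(\mathbf{u})\,\Delta(q^{-\lambda}\mathbf{u})
=O\bigl(\kappa^{|\lambda_1|+\cdots+|\lambda_n|}\bigr)
\]
locally uniformly in $\mathbf{u}\in(\mathbb{C}^*)^n$, as required in
Section~\ref{sec3}.

Now let $q=1$. The reflection formula turns \eqref{VW} into
\begin{align*}
W_1(x)&=\frac{x\sin\pi(x-g)}{\sin\pi x}\,\frac{\Gamma(x-g)}{\Gamma(x+1+g)},\\
V_1(x)&=\frac{2\pi x}{\sin2\pi x}\prod_r
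\frac{\sin\pi(x-g_r)}{\pi}\,\frac{\Gamma(x-g_r)}{\Gamma(x+1+g_r)}.
\end{align*}
As $m\to+\infty$ we have
$\Gamma(m+\alpha)/\Gamma(m+\beta)\sim m^{\alpha-\beta}$, locally uniformly in
$\alpha,\beta$. Since $W_1$ and $V_1$ are even, it follows that for
$m\in\mathbb{Z}$
\[
W_1(x+m)=O\bigl((1+|m|)^{-2\operatorname{Re}g}\bigr),\qquad
V_1(x+m)=O\bigl((1+|m|)^{-3-2\operatorname{Re}G}\bigr),
\]
locally uniformly in the parameters and in $x\notin\mathbb{Z}$, respectively
$2x\notin\mathbb{Z}$. Finally,
$1\le1+|\lambda_j\pm\lambda_k|\le(1+|\lambda_j|)(1+|\lambda_k|)$ for either
sign. Therefore
\[
\mathcal{T}_1(\mathbf{z}+\lambda)
=O\Bigl(\prod_j(1+|\lambda_j|)^{-1-2\delta}\Bigr),\qquad
\delta=1+\operatorname{Re}G+2(n-1)\min(0,\operatorname{Re}g).
\]
Condition \eqref{cond} says exactly that $\delta>0$, so the series converges
absolutely and locally uniformly.

\end{document}
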